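# Speed of stability for birth–death processes: estimates of arbitrary precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen (2010) located the exponential convergence rate of a birth–death process within a factor 4. We replace this factor by one arbitrarily close to 1, uniformly in the rates. The new constants are built from the diagonals of the powers of an explicit Green matrix. A quotient of two consecutive powers gives the factor $4^{1/n}$, $n\ge2$, and the first factor, 2, is best possible. A determinant of order $n$ gives the factor $1+3/(2n^2)$. For both families the order in $n$ is optimal. All four boundary conditions and arbitrary killing are covered. We also answer the four questions raised by Chen about his approximating procedure: three affirmatively under mixed boundary conditions, and the fourth by a counterexample.

**Contents.** §1. Introduction. §2. Green matrices. §3. The factor 2. §4. Estimates of higher order. §5. Optimality and examples. §6. Approximating procedure. §7. Notes.

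## 1. Introduction

Let $E$ be a finite or infinite interval of $\mathbb Z$. A birth–death process on $E$ jumps from $i$ to $i+1$ at rate $b_i>0$ and to $i-1$ at rate $a_i>0$, provided the target lies in $E$. It is killed at rate $c_i\ge0$. An absorbing endpoint is recorded as killing at its neighbour. Choose $\mu_i>0$ with $\mu_ib_i=\mu_{i+1}a_{i+1}$, and put $\nu_i=(\mu_ib_i)^{-1}$, $\mu(f)=\sum_i\mu_if_i$ and

$$D(f)=\sum_{i,\,i+1\in E}\mu_ib_i(f_{i+1}-f_i)^2+\sum_{i\in E}\mu_ic_if_i^2 .$$

We study three rates, each denoted by $\lambda$.

- **(I) Minimal process, arbitrary killing.** Here $\lambda=\inf\{D(f):\mu(f^2)=1,\ f\text{ has finite support}\}$.
- **(II) Absorbing at the origin, reflecting at the other end.** Here $\min E=1$, the only killing is $c_1=:a_1>0$, and $\sum\mu_i<\infty$. We set $\lambda=\inf\{D(f):\mu(f^2)=1\}$.
- **(III) Ergodic case.** Here $|E|\ge2$, $c\equiv0$ and $Z:=\sum\mu_i<\infty$. We set $\lambda=\inf\{D(f):\mu(f)=0,\ \mu(f^2)=1\}$.

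Take a process on $\mathbb Z_+$, reflected or absorbed at 0, with no other killing and with $\sum_k(\mu_k+\nu_k)=\infty$. The exponential convergence rate $\alpha^*$ of its transition probabilities $p_{ij}(t)$ equals $\lambda$, taken from (III) if the process is ergodic and from (I) otherwise; see Chen (2010, Proposition 1.2 and the proof of Theorem 1.5). Theorem 1.5 of that paper gives an explicit isoperimetric constant $\kappa$ such that

$$\kappa\le\lambda^{-1}\le4\kappa. \tag{1.1}$$

Chen and Zhang (2014) treated general killing by an $h$-transform. The factor 4 in (1.1) is optimal for $\kappa$. Other bounds are known to be closer in examples, but to our knowledge no smaller universal factor has been proved for them (see Section 7).

To each case we attach a matrix $G$. In case (I) it is $G_{ij}=\int_0^\infty p_{ij}(t)\,dt$ for the minimal process. In cases (II) and (III) it is defined by

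$$G_{ij}=u_{i\wedge j}\,v_{i\vee j}\,w_j \tag{1.2}$$

and the first two rows of Table 1.1. In case (III) the indices are the $i$ with $i,i+1\in E$. The other rows show that on a half-line $G$ has the explicit form (1.2) in case (I) too. The letters N and D denote reflecting and absorbing boundaries, and $\varphi_i=\sum_{k=1}^i(\mu_ka_k)^{-1}$.

**Table 1.1.** The data in (1.2).

| Case | $u_i$ | $v_i$ | $w_i$ |
|---|---|---|---|
| (II), DN | $\varphi_i$ | $1$ | $\mu_i$ |
| (III), NN | $\sum_{k\le i}\mu_k$ | $Z^{-1}\sum_{k>i}\mu_k$ | $\nu_i$ |
| (I), ND: $E=\mathbb Z_+$, $c\equiv0$ | $1$ | $\sum_{k\ge i}\nu_k$ | $\mu_i$ |
| (I), DD: $E=\{1,2,\dots\}$, only killing $c_1=a_1>0$ | $\varphi_i$ | $1-\varphi_i/\varphi_\infty$ | $\mu_i$ |
| (I), $E=\mathbb Z_+$, any killing | $h_i$ | $h_i\sum_{k\ge i}\nu_k/(h_kh_{k+1})$ | $\mu_i$ |

In the last row, $h_0=1$ and $h_{k+1}=h_k+\nu_k\sum_{i\le k}\mu_ic_ih_i$.

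Write $s_n(i)=(G^n)_{ii}$. With the convention $\infty/\infty=\infty$, define

$$\kappa_n=\sup_i\frac{s_n(i)}{s_{n-1}(i)},\qquad n\ge2. \tag{1.3}$$

In terms of (1.2), the first of these constants is

$$\kappa_2=\sup_i\bigg[\frac{v_i}{u_i}\sum_{j\le i}u_j^2w_j+\frac{u_i}{v_i}\sum_{j>i}v_j^2w_j\bigg]. \tag{1.4}$$

If $\kappa_2=\infty$, put $\zeta_n=\infty$. Otherwise all $s_n(i)$ turn out to be finite, and we define

$$\zeta_n=\sup_i\ \sup_{x\in\mathbb R^n}\frac{\sum_{k,l=1}^nx_kx_l\,s_{k+l}(i)}{\sum_{k,l=1}^nx_kx_l\,s_{k+l-1}(i)},\qquad n\ge1, \tag{1.5}$$

where vectors $x$ giving a zero denominator are omitted. Thus $\zeta_1=\kappa_2$. When the form in the denominator is nondegenerate, the inner supremum is the largest root $y$ of $\det\big(s_{k+l}(i)-y\,s_{k+l-1}(i)\big)_{k,l=1}^n=0$.

**Theorem 1.1 (Criterion and estimates).** *In each of the cases (I)–(III), $\lambda>0$ iff $\kappa_2<\infty$. The sequences $\{\kappa_n\}$ and $\{\zeta_n\}$ are nondecreasing, and*

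$$\kappa_n\le\lambda^{-1}\le4^{1/n}\,\kappa_n,\qquad n\ge2, \tag{1.6}$$

$$\zeta_n\le\lambda^{-1}\le\Big(1+\frac3{2n^2}\Big)\zeta_n,\qquad n\ge1. \tag{1.7}$$

**Theorem 1.2 (Optimality).** *Even for processes on $\mathbb Z_+$ without killing, the factor in (1.6) cannot be replaced by a number smaller than $1+1/(2n-3)$. The factor in (1.7) cannot be replaced by a number smaller than $\sec^2(\pi/4n)>1+\pi^2/(16n^2)$. In particular, the factor 2 in $\kappa_2\le\lambda^{-1}\le2\kappa_2$ is best possible.*

In comparison with (1.1), the new points are as follows.

1. The one-variable supremum (1.4) halves the factor in every case.
2. The number of steps needed for a given relative precision does not depend on the rates, the boundary conditions or the size of $E$. For instance, $\zeta_4$ determines $\lambda^{-1}$ to within 10%, and $\zeta_{13}$ to within 1%.
3. No eigenfunction is needed, and $\lambda$ may belong to the continuous spectrum.

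The proof has three steps. Section 2 reduces all cases to one class of matrices, which is stable under a shift of the spectrum. Section 3 proves the factor 2 in this class. Applied to the shifted matrices, that estimate produces a state whose spectral measure has enough mass near the edge of the spectrum. Section 4 detects this mass with polynomials and so proves Theorem 1.1. Theorem 1.2 is proved in Section 5. Chen's questions are treated in Example 5.2 and Section 6.

**Notation 1.3.** For a symmetric matrix $K$ with nonnegative entries, indexed by an interval $I$ of $\mathbb Z$, $\|K\|\le\infty$ is its norm on $\ell^2(I)$. The letter $F$ always denotes a finite interval, and $K_F$ is the restriction of $K$ to $F$. By monotone convergence, $\|K_F\|\uparrow\|K\|$ and $(K_F^n)_{ij}\uparrow(K^n)_{ij}$ as $F\uparrow I$.

## 2. Green matrices

**Definition 2.1.** A symmetric matrix $K$ on $I$ with finite, strictly positive entries is a *Green matrix* if

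$$K_{ij}K_{jl}=K_{il}K_{jj}\quad(i<j<l),\qquad K_{ij}^2<K_{ii}K_{jj}\quad(i\ne j). \tag{2.1}$$

These conditions say that the numbers $K_{ij}/\sqrt{K_{ii}K_{jj}}$, $i<j$, lie in $(0,1)$ and multiply along the interval. Hence (2.1) is equivalent to the normal form

$$K_{ij}=\sqrt{m_im_j}\;e^{-|t_i-t_j|},\qquad m_i=K_{ii},\quad (t_i)\text{ strictly increasing}. \tag{2.2}$$

Part (1) of the next lemma is classical; see Gantmacher and Krein (2002).

**Lemma 2.2.**

1. *On a finite interval, $K$ is a Green matrix iff $K=A^{-1}$, where $A$ is positive definite and tridiagonal, with $A_{i,i+1}<0$ for all $i$.*
2. *If $K$ is a Green matrix on any interval, $\|K\|<\infty$ and $0\le z<\|K\|^{-1}$, then $K^{(z)}:=K(1-zK)^{-1}$ is a Green matrix.*

*Proof.* (a) Let $I=\{1,\dots,N\}$ and $\rho_i=e^{t_i-t_{i+1}}$. The matrix $(e^{-|t_i-t_j|})$ is the covariance of the Gaussian chain $X_1=Y_1$, $X_{i+1}=\rho_iX_i+\sqrt{1-\rho_i^2}\,Y_{i+1}$, with independent standard normal $Y_i$. Its inverse therefore has the quadratic form

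$$x_1^2+\sum_{i<N}\frac{(x_{i+1}-\rho_ix_i)^2}{1-\rho_i^2}.$$

This proves the "only if" part of (1).

Conversely, let $A$ be as stated and take $\gamma>\|A\|$. The matrix $\gamma-A$ is irreducible, with nonnegative entries and norm less than $\gamma$. By the Neumann series, $K=A^{-1}$ has strictly positive entries. The inequality in (2.1) follows from positive definiteness. The Schur complement $(K_{il}-K_{ij}K_{jl}/K_{jj})_{i,l\ne j}$ is the inverse of $A$ with row and column $j$ deleted. That matrix is block diagonal, which gives the identity in (2.1).

(b) By (1), the matrix $(K_F^{-1}-z)^{-1}=\sum_{n\ge0}z^nK_F^{n+1}$ is a Green matrix. Its entries increase to those of $K^{(z)}$ as $F\uparrow I$, so the identity in (2.1) passes to the limit. The finite sections of $K$ are positive definite, and $K^{(z)}\ge K$ as quadratic forms. This gives the strict inequality. ∎

Put $w=\mu$ in case (I), and in all cases let $K_{ij}=w_i^{1/2}G_{ij}w_j^{-1/2}$. Then $(K^n)_{ii}=s_n(i)$.

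**Proposition 2.3.** *In each of the cases (I)–(III), either $G\equiv\infty$ and $\lambda=0$, or $K$ is a Green matrix and $\|K\|=\lambda^{-1}$.*

*Proof.* (a) *Case (I).* If $E$ is finite and $c\equiv0$, the first alternative holds. Otherwise, let $A_F$ be the matrix of $D$ on the functions supported in $F$, in the orthonormal basis $\mu_i^{-1/2}\mathbb 1_{\{i\}}$ of $L^2(F,\mu)$. It is of the type in Lemma 2.2 (1), and $\lambda^{-1}=\sup_F\|A_F^{-1}\|$.

The matrix $A_F^{-1}$ is the symmetrized Green matrix of the process killed on leaving $F$, so its entries increase to those of $K$. In the recurrent case these are infinite, and $\lambda=0$. In the transient case we get $\|K\|=\lambda^{-1}$ and the identity in (2.1). Moreover,

$$\frac{K_{ij}^2}{K_{ii}K_{jj}}=\mathbb P_i(\text{hit }j)\,\mathbb P_j(\text{hit }i)<1,\qquad i\ne j.$$

(b) In cases (II) and (III), $u/v$ is strictly increasing. So (2.2) holds with $m_i=u_iv_iw_i$ and $t_i=\frac12\log(u_i/v_i)$. It remains to identify the norm.

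In case (II), put $f_0=0$ and $x_k=\sqrt{\mu_ka_k}\,(f_k-f_{k-1})$. Then $D(f)=\sum x_k^2$ and $\sqrt{\mu_i}f_i=(Bx)_i$, where $B_{ik}=\mathbb 1_{\{k\le i\}}\sqrt{\mu_i/(\mu_ka_k)}$. A finitely supported $x$ gives $f\in L^2(\mu)$. Hence $\lambda^{-1}=\|B\|^2=\|BB^*\|$, and $BB^*=K$.

In case (III), put $x_k=\nu_k^{-1/2}(f_{k+1}-f_k)$, so that again $D(f)=\sum x_k^2$. If $x$ has finite support, then $f=\text{const}+\sum_k\sqrt{\nu_k}\,x_k\mathbb 1_{(k,\infty)}$. Expanding gives

$$\frac1{2Z}\sum_{i,j}\mu_i\mu_j(f_i-f_j)^2=\mu(f^2)-\frac{\mu(f)^2}Z=\sum_{k,l}K_{kl}x_kx_l .$$

Thus $\lambda^{-1}\ge\|K\|$. Truncating a general $x$ and applying Fatou's lemma to the left-hand side gives $\lambda^{-1}\le\|K\|$. ∎

We also verify the last row of Table 1.1. The function $h$ is harmonic for the killed generator on $\mathbb Z_+$. The function $h_i\sum_{k=i}^M\nu_k/(h_kh_{k+1})$ is harmonic at $1,\dots,M$, vanishes at $M+1$, and has Wronskian 1 with $h$. These two solutions give the Green matrix on $\{0,\dots,M\}$, and we let $M\to\infty$. The rows ND and DD are the special cases $h\equiv1$ and, after a shift of $E$, $h$ proportional to $\varphi$.

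## 3. The factor 2

For a Green matrix $K$ in the normal form (2.2), set

$$\kappa_2(K)=\sup_i\frac{(K^2)_{ii}}{K_{ii}}=\sup_i\sum_jm_je^{-2|t_i-t_j|},$$

$$\delta_1(K)=\sup_i\sum_jK_{ij}\sqrt{\frac{K_{jj}}{K_{ii}}}=\sup_i\sum_jm_je^{-|t_i-t_j|}.$$

**Proposition 3.1 (Basic estimates).** *Every Green matrix satisfies*
$$\kappa_2(K)\le\|K\|\le\delta_1(K)\le2\kappa_2(K).$$

*Proof.* (a) If $\|K\|<\infty$, then $K$ is a positive operator and $K^2\le\|K\|K$. This gives the first inequality. The second is Schur's test with the positive vector $(\sqrt{K_{jj}})$.

(b) Fix $F$ and put $U(t)=\sum_{j\in F}m_je^{-2|t-t_j|}$ for $t\in\mathbb R$. This function is convex between consecutive points $t_j$, $j\in F$. It increases to the left of all these points and decreases to the right of them. Its maximum is therefore attained at one of them, and $U\le\kappa_2(K)$ on $\mathbb R$.

Direct integration gives $\int_{\mathbb R}e^{-|r|}e^{-2|t-r|}dr=\frac43e^{-|t|}-\frac23e^{-2|t|}$, that is,

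$$e^{-|t|}=\frac12e^{-2|t|}+\frac34\int_{\mathbb R}e^{-|r|}e^{-2|t-r|}\,dr .$$

Consequently, for every $i$,

$$\sum_{j\in F}m_je^{-|t_i-t_j|}=\frac12U(t_i)+\frac34\int_{\mathbb R}e^{-|r|}U(t_i-r)\,dr\le\Big(\frac12+\frac32\Big)\kappa_2(K).$$

Letting $F\uparrow I$ completes the proof. ∎

When $\|K\|<\infty$, let $\sigma_i(dy)$ be $y$ times the spectral measure of $K$ at the $i$-th coordinate vector. It is a finite nonzero measure on $(0,\|K\|]$, and

$$(K^n)_{ii}=\int y^{n-1}\sigma_i(dy),\qquad n\ge1. \tag{3.1}$$

**Lemma 3.2.** *Let $K$ be a Green matrix with $\|K\|=1$. For every $z\in[0,1)$ and $p>2-z$, there is a state $i$ such that*

$$\int\frac{py-1}{(1-zy)^2}\,\sigma_i(dy)>0. \tag{3.2}$$

*Proof.* By Lemma 2.2 (2), $K^{(z)}$ is a Green matrix, and its norm is $(1-z)^{-1}$. Proposition 3.1 gives

$$\kappa_2(K^{(z)})\ge\frac1{2(1-z)}>\frac1{p-z}.$$

So for some $i$,

$$(p-z)\int\frac{y\,\sigma_i(dy)}{(1-zy)^2}>\int\frac{\sigma_i(dy)}{1-zy}.$$

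This is (3.2). ∎

## 4. Estimates of higher order

*Proof of Theorem 1.1.* (a) *Reduction and lower bounds.* If $G\equiv\infty$, all quantities are infinite. Otherwise $K$ is a Green matrix with norm $\lambda^{-1}$, and the criterion follows from Proposition 3.1.

The sequence $s_n(i)$ is log-convex in $n$, being a limit of the log-convex sequences $(K_F^n)_{ii}$. Also $s_{n+1}(i)\ge K_{ii}s_n(i)$, so an infinite term is followed by infinite terms. Hence $\kappa_n$ is nondecreasing. The monotonicity of $\zeta_n$ is clear from (1.5). This settles the case $\lambda=0$.

Let $\lambda>0$. After multiplying the rates by a constant, we may assume that $\|K\|=1$. By (3.1),

$$\kappa_n=\sup_i\frac{\int y^{n-1}d\sigma_i}{\int y^{n-2}d\sigma_i},\qquad \zeta_n=\sup_i\ \sup_{\deg P\le n-1}\frac{\int yP(y)^2d\sigma_i}{\int P(y)^2d\sigma_i}, \tag{4.1}$$

where $P$ runs over real polynomials. Both constants are at most 1.

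(b) *Upper bound in (1.6).* Let $q=4^{1/n}\in(1,2]$ and $z=2-q\in[0,1)$. Put

$$H(y)=y^{n-2}(1-zy)^2,\qquad 0<y\le1.$$

Then $\log H$ is concave, and

$$H(1/q)=q^{-n}(2q-2)^2=(q-1)^2=H(1).$$

Therefore $H$ is nondecreasing on $(0,1/q]$, and $H\ge H(1/q)$ on $[1/q,1]$. For any $p>q$, it follows that $(py-1)\big(H(y)-H(1/p)\big)\ge0$. Equivalently,

$$(py-1)\,y^{n-2}\ge H(1/p)\,\frac{py-1}{(1-zy)^2},\qquad0<y\le1.$$

Integrate against the measure $\sigma_i$ supplied by Lemma 3.2. We obtain $p\,s_n(i)>s_{n-1}(i)$, and so $p\kappa_n>1$. Now let $p\downarrow q$.

(c) *Choice of a polynomial for (1.7).* Put

$$\omega=\frac\pi{12n},\qquad z=\frac{\cos^25\omega}{\cos^23\omega}\in(0,1).$$

For $0\le y\le1/z$, define $\theta(y)\in[0,\pi/2]$ by $\cos^2\theta(y)=y\cos^25\omega$. Then $\theta$ is decreasing, $\theta(1/z)=3\omega$ and $\theta(1)=5\omega$. With the Chebyshev polynomial $T_n$, set

$$Q(y)=T_n(2y\cos^25\omega-1)=\cos\big(2n\theta(y)\big).$$

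We have $|Q|\le1$ on $[0,1]$ and $Q(1/z)=\cos(\pi/2)=0$. Hence $Q(y)=(1-zy)P(y)$ for a polynomial $P$ of degree $n-1$.

The function $x\mapsto\theta(1/x)$ on $[z,\infty)$ is the inverse of the increasing, strictly convex function $\theta\mapsto\cos^25\omega/\cos^2\theta$. It is therefore strictly concave. Since 1 is the midpoint of $z$ and $2-z$,

$$\theta\Big(\frac1{2-z}\Big)<2\cdot5\omega-3\omega=7\omega .$$

Take $p>2-z$ so close to $2-z$ that $\theta(1/p)\le7\omega$. For $y\in[1/p,1]$ we then have $5\pi/6\le2n\theta(y)\le7\pi/6$, and so

$$Q(y)^2\ge\frac34,\qquad 1/p\le y\le1. \tag{4.2}$$

(d) *Upper bound in (1.7).* Put $r=1+\frac43(p-1)>p$. We claim that

$$(ry-1)\,Q(y)^2\ge py-1,\qquad0<y\le1. \tag{4.3}$$

- If $y\le1/r$, the left-hand side is at least $ry-1$, because $Q^2\le1$.
- If $1/r\le y\le1/p$, the left-hand side is nonnegative and the right-hand side is nonpositive.
- If $1/p\le y\le1$, use (4.2) and the identity $\frac34(ry-1)-(py-1)=\frac14(1-y)$.

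Divide (4.3) by $(1-zy)^2$ and apply Lemma 3.2. For some $i$ we get $\int(ry-1)P^2d\sigma_i>0$, whence $r\zeta_n>1$ by (4.1). Letting $p\downarrow2-z$ gives

$$1\le\Big(1+\frac43(1-z)\Big)\zeta_n .$$

Finally, $\cos2\omega\cos4\omega=\frac12(\cos6\omega+\cos2\omega)\le\cos^23\omega$. Therefore

$$1-z=\frac{\sin2\omega\,\sin8\omega}{\cos^23\omega}=\frac{4\sin^22\omega\,\cos2\omega\cos4\omega}{\cos^23\omega}\le4\sin^22\omega\le\frac{\pi^2}{9n^2}.$$

Since $4\pi^2/27<3/2$, (1.7) follows. ∎

## 5. Optimality and examples

**Example 5.1.** *Let $E=\mathbb Z$, $a_i\equiv a$, $b_i\equiv b>a$ and $c\equiv0$. In case (I), as $b\downarrow a$,*

$$\lambda\kappa_n\to\frac{2n-3}{2n-2},\qquad\lambda\zeta_n\to\cos^2\frac\pi{4n}.$$

*Proof.* The symmetrized negative generator is a Jacobi matrix with diagonal $a+b$ and off-diagonal entries $-\sqrt{ab}$. Its spectral measure at every state is the arcsine law on $[\lambda,\lambda']$, where $\lambda=(\sqrt b-\sqrt a)^2$ and $\lambda'=(\sqrt b+\sqrt a)^2$. The substitution $y=1/x$ shows that $\sigma_i$ has a density proportional to

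$$\big[(1-\lambda y)(\lambda'y-1)\big]^{-1/2},\qquad 1/\lambda'<y<1/\lambda .$$

So the law of $\lambda y$ under the normalized $\sigma_i$ is the arcsine law on $[\lambda/\lambda',1]$. It tends to the arcsine law on $[0,1]$, whose $k$-th moment is $4^{-k}\binom{2k}k$. This gives the first limit.

The inner supremum in (4.1) is the largest zero of the $n$-th orthogonal polynomial of $\sigma_i$, which here is a rescaled $T_n$. This gives the second limit. ∎

*Proof of Theorem 1.2.* Up to a constant factor, the matrix of Example 5.1 is $L=(e^{-\varepsilon|i-j|})_{i,j\in\mathbb Z}$, with $e^{2\varepsilon}=b/a$. It remains to approximate it, for fixed $\varepsilon$, by processes on $\mathbb Z_+$.

(a) For $N\ge1$ and $i\ge0$, put

$$m_i=e^{-|i-N|/\sqrt N},\qquad\mu_i=m_ie^{2\varepsilon i},\qquad\nu_i=e^{-2\varepsilon i}-e^{-2\varepsilon(i+1)}.$$

These data define a process of type ND, and $\sum\mu_i=\infty$ for large $N$. Its matrix is $K_{ij}=\sqrt{m_im_j}\,L_{ij}$. Since $m_i\le1$ and $m_{N+k}\to1$ for each fixed $k$, we have $\|K\|\to\|L\|$ as $N\to\infty$.

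(b) Let $\Phi$ be the expression under $\sup_i$ in (1.3) or (1.5), regarded as a function of $s_1,\dots,s_{2n}$. It is multiplied by $m$ when each $s_k$ is multiplied by $m^k$. It is continuous at the moment sequence of any $\sigma$ with infinite support, since the Hankel matrix in the denominator of (1.5) is then positive definite.

Take any states $i_N$. Passing to a subsequence, we may assume that either $i_N\to\infty$ or $i_N$ is constant. We have $|\log(m_j/m_{i_N})|\le|j-i_N|/\sqrt N$. By dominated convergence, $s_k(i_N)/m_{i_N}^k$ has a limit for each $k$.

If $i_N\to\infty$, the limit is $(L^k)_{00}$. As $m_{i_N}\le1$, the upper limit of $\Phi$ at $i_N$ is at most its value for $L$.

If $i_N$ is constant, the limit is the corresponding diagonal entry of the $k$-th power of the restriction of $L$ to $\mathbb Z_+$. The inverse of this restriction is a bounded irreducible tridiagonal matrix. Its powers, applied to a coordinate vector, are linearly independent, so the limiting measure has infinite support. Since $m_{i_N}\to0$, the value of $\Phi$ at $i_N$ tends to 0.

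Thus the upper limits of $\lambda\kappa_n$ and $\lambda\zeta_n$ as $N\to\infty$ do not exceed the values in Example 5.1. Letting $\varepsilon\downarrow0$ finishes the proof. ∎

**Table 5.1.** Proved factors and lower bounds for the best factors.

| $n$ | 2 | 3 | 4 | 10 |
|---|---|---|---|---|
| Factor in (1.6) | 2 | 1.587 | 1.414 | 1.149 |
| Lower bound | 2 | 1.333 | 1.2 | 1.059 |
| Factor in (1.7) | 1.375 | 1.167 | 1.094 | 1.015 |
| Lower bound | 1.172 | 1.072 | 1.040 | 1.006 |

In the ergodic case on $E=\{0,1,\dots\}$, Chen (2010, Corollary 6.4) gives bounds $\bar\eta_1\le\lambda^{-1}\le\eta_1$. With $\varphi_i=\sum_{j<i}\nu_j$, the lower one is

$$\bar\eta_1=\sup_{M\ge1}\frac1{\varphi_M}\min_{x\in\mathbb R}\sum_i\mu_i(\varphi_{i\wedge M}-x)^2 .$$

Questions (1) and (4) in §10.1 of that paper ask whether $\eta_1/\bar\eta_1\le2$ and whether $(\bar\eta_1,\eta_1)\subset(\kappa,4\kappa)$. Both statements are false. So in the ergodic case the factor 2 requires a different constant, such as (1.4).

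**Example 5.2.** *Let $E=\{0,1,2\}$, $b_0=R^{-1}$, $a_1=R^{-3}$ and $b_1=a_2=R^{-2}$, with $R>4$. Then $\bar\eta_1<\kappa$ and $\eta_1/\bar\eta_1\ge R/4$.*

*Proof.* We have $\mu=(1,R^2,R^2)$ and $\varphi=(0,R,R+1)$. Choosing $x=R$ gives $\bar\eta_1\le2R$. On the other hand, by Chen (2010, (6.13)),

$$\eta_1\ge\lambda^{-1}\ge\kappa\ge\frac{\nu_1}{(\mu_0+\mu_1)^{-1}+\mu_2^{-1}}\ge\frac{R^2}2.\qquad∎$$

## 6. Approximating procedure

This section concerns the cases ND and DN, with $\lambda>0$. We first restate the three sequences of Chen (2010, Theorems 3.2 and 4.3) in our notation. With $\psi_i=\sqrt{u_iv_i}$, the upper sequence is

$$\delta_n=\sup_i\frac{(G^n\psi)_i}{(G^{n-1}\psi)_i},\qquad n\ge1 .$$

The lower sequences use a truncated matrix $G_M$ on $\{i\in E:i\le M\}$.

- In case ND, $(G_M)_{ij}=\mu_j\sum_{k=i\vee j}^M\nu_k$. Functions are extended by 0 beyond $M$, and we take any $\ell<M$.
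- In case DN, $(G_M)_{ij}=\varphi_{i\wedge j}\,\mu_j$, with $\mu_M$ replaced by $\sum_{k\ge M}\mu_k$. Functions are extended as constants beyond $M$, and $\ell=M$.

With $f_n=G_M^n\mathbb 1_{\{\ell\}}$, set

$$\delta_n'=\sup_{\ell,M}\ \min_{i\le M}\frac{f_{n+1}(i)}{f_n(i)},\qquad\bar\delta_n=\sup_{\ell,M}\frac{\mu(f_n^2)}{D(f_n)} .$$

Chen's formulas (3.4), (3.5), (4.5) and (4.6) read $\delta_1=\delta_1(K)$ and $\delta_1'=\kappa_2$. The next theorem answers Questions (1)–(3) in §10.1 of his paper for these sequences. The main point is the convergence of $\delta_n$.

**Theorem 6.1 (Approximating procedure).**

1. *$\delta_1\le2\delta_1'$.*
2. *$\bar\delta_n$ is nondecreasing in $n$, and $\bar\delta_n\ge\delta_n'$ for all $n$.*
3. *All three sequences converge to $\lambda^{-1}$. Moreover, for all integers $n,j\ge1$,*

$$0\le\log(\lambda\delta_{n+1})\le\frac{j-1}{2n}+\frac{\log(2e\,j^{3/2})}j. \tag{6.1}$$

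*In particular, $\lambda\delta_n=1+O\big(\sqrt{n^{-1}\log n}\,\big)$, uniformly in the rates.*

*Proof.* (a) Part (1) is contained in Proposition 3.1.

(b) Fix $\ell$ and $M$. Let $(\cdot,\cdot)$ be the inner product given by the masses used in $G_M$, and put $\gamma_k=(f_0,G_M^kf_0)$. The operator $G_M$ is symmetric and positive definite, and $D(f_n)=(f_n,f_{n-1})$. Hence

$$\frac{\mu(f_n^2)}{D(f_n)}=\frac{\gamma_{2n}}{\gamma_{2n-1}}=\frac{(f_{n+1},f_{n-1})}{(f_n,f_{n-1})}\ge\min_{i\le M}\frac{f_{n+1}(i)}{f_n(i)},$$

where we used $f_{n-1}\ge0$. As $\gamma_k$ is log-convex, part (2) follows.

By the Perron–Frobenius theorem, the last minimum tends to the largest eigenvalue of $G_M$ as $n\to\infty$. That eigenvalue is the maximum of $\mu(f^2)/D(f)$ over the truncated functions, and it increases to $\lambda^{-1}$ with $M$. Since $\bar\delta_n\le\lambda^{-1}$, both lower sequences converge to $\lambda^{-1}$.

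(c) Normalize $\|K\|=1$ and put $g_i=\sqrt{K_{ii}}$. Then $\delta_n=\sup_i(K^ng)_i/(K^{n-1}g)_i$. We show that

$$K^jg\le2e\,j^{3/2}g,\qquad j\ge1. \tag{6.2}$$

Take $z=1-1/j$. Then $\|K^{(z)}\|=j$ and $K_{ii}\le K^{(z)}_{ii}\le jK_{ii}$. Proposition 3.1 gives $\delta_1(K^{(z)})\le2j$, so

$$(K^{(z)}g)_i\le\sum_kK^{(z)}_{ik}\sqrt{K^{(z)}_{kk}}\le2j\sqrt{K^{(z)}_{ii}}\le2j^{3/2}g_i .$$

Entrywise, $K^{(z)}\ge z^{j-1}K^j\ge e^{-1}K^j$. This proves (6.2). In particular all $K^ng$ are finite, and Schur's test gives $\delta_n\ge1$.

(d) Fix $i$ and write $\xi_k=(K^kg)_i$. For $F\ni i$, Lemma 2.2 (1) shows that $\exp(-tK_F^{-1})$ has nonnegative entries. Moreover,

$$(k-1)!\,(K_F^kg)_i=\int_0^\infty t^{k-1}\big(\exp(-tK_F^{-1})g\big)_i\,dt,\qquad k\ge1 .$$

By the Cauchy–Schwarz inequality, this sequence is log-convex in $k$. Letting $F\uparrow I$, we find that $k\,\xi_{k+1}/\xi_k$ is nondecreasing for $k\ge1$. Therefore

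$$\frac{\xi_{n+j}}{\xi_n}\ge\Big(\frac{\xi_{n+1}}{\xi_n}\Big)^j\prod_{l=0}^{j-1}\frac n{n+l}\ge\Big(\frac{\xi_{n+1}}{\xi_n}\Big)^je^{-j(j-1)/(2n)} .$$

Applying $K^n$ to (6.2) shows that the left-hand side is at most $2e\,j^{3/2}$. Taking logarithms and then the supremum over $i$ gives (6.1). For the last assertion, choose $j=\lceil\sqrt{n\log n}\,\rceil$ with $n\ge2$. ∎

## 7. Notes

### 7.1 Open problems

The best factor is determined here only for $\kappa_2=\zeta_1$. For the other constants, Theorems 1.1 and 1.2 give the exact order of the excess over 1, but not its exact value. We do not know whether constant rates are extremal at higher orders. The convergence of Chen's upper sequence $\{\eta_n\}$ in the ergodic case is not treated.

### 7.2 Remarks on earlier work

Estimates with the factor 4 go back to Kac and Krein (1958) and Muckenhoupt (1972). For birth–death processes they are due to Miclo (1999) and Chen (2000, 2010). Recent work on sharp constants in Hardy inequalities, such as Kanjilal (2026) and the papers surveyed there, optimizes the factor in front of a classical functional. In the quadratic case that factor remains 4.

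The closest earlier results are Corollaries 3.3 and 4.4 of Chen (2010). They contain, for ND and DN, the constants $\delta_1$ and $\delta_1'=\kappa_2$ and the inequalities $\kappa\le\delta_1'\le\lambda^{-1}\le\delta_1\le4\kappa$. Chen credits the closed form of $\delta_1'$ in case DN to Sirl, Zhang and Pollett (2007). The bound $\delta_1\le2\delta_1'$ was conjectured there from examples, and its continuous analogue is still listed as unproved in Chen (2015). Convergence of the iteration on a finite state space is in Chen (2016, Proposition 23). Other iterative schemes for finite chains are given by G.-Y. Chen and Saloff-Coste (2013).

Several of our tools are standard. The passage to increments in case (III) is the duality of Karlin and McGregor, in the form used by Chen (2010, Section 7). The harmonic function in Table 1.1 is the one behind the $h$-transform of Chen and Zhang (2014). The normal form (2.2) is a discrete Liouville transformation. The same change of variable links strings with the Camassa–Holm spectral problem; see Eckhardt and Kostenko (2023) for spectral gap estimates in that setting. The integral in part (d) of the last proof is a form of Kac's moment formula.

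The inner supremum in (1.5) is a Lanczos approximation, and the use of Chebyshev polynomials to bound such approximations is classical (Kaniel, 1966). For general matrices the error bounds depend on a spectral gap, on the starting vector, or on the dimension; see Kuczyński and Woźniakowski (1992). Lemma 3.2 removes these dependences for Green matrices, once the supremum over the starting state is taken.
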